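# A short proof of Rognerud's theorem on blocks of cohomological Mackey algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rognerud proved that a splendid, or more generally permeable, derived equivalence between two blocks of finite groups yields a derived equivalence between the corresponding blocks of cohomological Mackey algebras. The published proofs construct a new functor or a new tilting complex on the Mackey side and show that it is invertible. We show that no such construction is needed: the given tensor functor, restricted to bounded above complexes of summands of permutation modules, already is the equivalence. The proof starts from the defining relations of the algebra, uses only textbook homological algebra, and works over any commutative ring.

## 1. The theorem and its earlier proofs

Let $R$ be a commutative ring and $G$ a finite group. Modules are left modules and need not be finitely generated. Put
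$$\Omega=\bigoplus_{L\le G}R[G/L].$$
Yoshida's isomorphism, which we reprove in §2, identifies the cohomological Mackey algebra $co\mu_R(G)$ with $\operatorname{End}_{RG}(\Omega)^{\mathrm{op}}$. A central idempotent $b$ of $RG$ acts on $\Omega$, and so defines a central idempotent $\iota(b)$ of $co\mu_R(G)$. We write
$$\Lambda_b=co\mu_R(G)\,\iota(b).$$
Let $\mathcal P_b$ be the category of those $RGb$-modules that are direct summands of permutation $RG$-modules of arbitrary rank. Equivalently, $\mathcal P_b$ consists of the direct summands of direct sums of copies of $b\Omega$.

Let $H$ be a second finite group and $c$ a central idempotent of $RH$, and define $\Lambda_c$ and $\mathcal P_c$ in the same way. Put $A=RGb$ and $B=RHc$. Following [Ro], a $B$-$A$-bimodule $Z$ is *permeable* if $Z\otimes_A-$ sends finitely generated modules in $\mathcal P_b$ to finitely generated modules in $\mathcal P_c$. Permeable $A$-$B$-bimodules are defined symmetrically.

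**Theorem.** *Let $X$ be a bounded complex of permeable $B$-$A$-bimodules and $Y$ a bounded complex of permeable $A$-$B$-bimodules. Suppose that there are homotopy equivalences of complexes of bimodules*
$$Y\otimes_BX\simeq A,\qquad X\otimes_AY\simeq B.$$
*Then there is an equivalence of triangulated categories*
$$D^b(\Lambda_b\text{-Mod})\simeq D^b(\Lambda_c\text{-Mod}).$$
*If $R$ is noetherian, the same holds for finitely generated modules.*

Take $R=\mathcal O$ or $k$ from a $p$-modular system, take $b$ and $c$ to be blocks, and take $Y=X^*$, the $R$-dual of $X$. This gives Rognerud's theorem on permeable derived equivalences [Ro, Theorem 5.8].

It also gives his theorem on splendid equivalences [Ro, Theorem 1.2]. Indeed, a splendid tilting complex $X$ [Ri2] satisfies the two homotopy equivalences with $Y=X^*$ by definition. Its terms are summands of permutation bimodules $RS$, with $S$ a finite $H$-$G$-biset. They are permeable because $RS\otimes_{RG}RT\cong R[S\times_GT]$ for every $G$-set $T$. The terms of $X^*$ are permeable too, since the dual of $RS$ is again a permutation bimodule.

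### Earlier proofs

I know of two proofs, both starting from Yoshida's theorem [Yo].

Rognerud [Ro, §5] defines a functor $L_X$ on complexes of functors by totalising a double complex. He checks that it is triangulated, that it is compatible with direct sums, contractible complexes and tensor products, and that it preserves complexes of projectives. He then applies Rickard's Morita theorem [Ri1, Theorem 6.4].

The shorter proof is Linckelmann's [Li, Theorems 1.2 and 2.1]. Leaving aside its reduction to source algebras, it forms two Hom-complexes of bimodules over the endomorphism algebras, with terms projective on each side. It shows that they are mutually inverse by means of:

- a composition isomorphism $\operatorname{Hom}(N,V)\otimes_{\operatorname{End}(N)}\operatorname{Hom}(U,N)\cong\operatorname{Hom}(U,V)$;
- a sign verification extending this isomorphism to complexes;
- two adjunctions between $X$ and $X^*$, which use the symmetry of the algebras and the one-sided projectivity of the terms of $X$.

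That argument also produces explicit two-sided tilting complexes, which the theorem does not require. A partial converse to the theorem is proved in [LR].

### What is new

The contribution of this note is the proof in §3, which removes all the constructions and verifications just listed. It consists of the chain of equivalences
$$D^-(\Lambda_b)\;\simeq\;K^-(\mathcal P_b)\;\xrightarrow{\ X\otimes_A-\ }\;K^-(\mathcal P_c)\;\simeq\;D^-(\Lambda_c)$$
and a comparison of degrees. The middle functor is invertible by hypothesis. No tilting theory, duality, symmetry or one-sided projectivity is used.

The ingredients are classical. The description of the projectives in §2 is due to Yoshida [Yo] and Thévenaz–Webb [TW, §16]. Balmer and Gallauer [BG] develop the description of the derived category of cohomological Mackey functors by complexes of permutation modules. The observation that $D^b$ can be recognised inside $D^-$ is in [Ri1, §6]. We prove what we need from these sources.

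Besides the elementary properties of tensor products of complexes, we quote only the following fact [We, Corollary 10.4.7 and Theorem 10.4.8]. Here $K^-$ denotes the homotopy category of bounded above cochain complexes.

**Projective resolutions.** *If an abelian category $\mathcal A$ has enough projectives, the natural functor $K^-(\operatorname{Proj}\mathcal A)\to D^-(\mathcal A)$ is a triangle equivalence. Morphisms in $D^-(\mathcal A)$ out of a bounded above complex of projectives are homotopy classes of chain maps.*

## 2. The projective modules

A reader who knows the Proposition at the end of this section can go directly to §3.

Write ${}^gL=gLg^{-1}$. The $R$-algebra $\Lambda=co\mu_R(G)$ has generators $t^L_J$, $r^L_J$, $\gamma_{g,L}$, for $J\le L\le G$ and $g\in G$. We abbreviate $\gamma_{g,L}$ to $\gamma_g$ when $L$ is determined by the context. The relations are as follows.

1. We have $t^L_L=r^L_L=\gamma_{x,L}=:e_L$ for $x\in L$. The $e_L$ are orthogonal idempotents with sum $1$, and $t^L_J\in e_L\Lambda e_J$, $\ r^L_J\in e_J\Lambda e_L$, $\ \gamma_{g,L}\in e_{{}^gL}\Lambda e_L$.
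2. $t^M_Lt^L_J=t^M_J$, $\ r^L_Jr^M_L=r^M_J$, $\ \gamma_g\gamma_h=\gamma_{gh}$, $\ \gamma_gt^L_J=t^{{}^gL}_{{}^gJ}\gamma_g$, $\ \gamma_gr^L_J=r^{{}^gL}_{{}^gJ}\gamma_g$.
3. $r^M_Jt^M_L=\sum_{x\in[J\backslash M/L]}t^J_{J\cap{}^xL}\,r^{{}^xL}_{J\cap{}^xL}\,\gamma_x$ for $J,L\le M$.
4. $t^L_Jr^L_J=|L:J|\,e_L$.

For an $RG$-module $V$, the fixed points form a $\Lambda$-module
$$F(V)=\bigoplus_{L\le G}V^L .$$
Here $r^L_J$ acts as the inclusion $V^L\subseteq V^J$, the element $t^L_J$ as the trace $v\mapsto\sum_{x\in[L/J]}xv$, and $\gamma_g$ as multiplication by $g$. The functor $F$ is additive and commutes with arbitrary direct sums. Let $v_L$ be the trivial coset, viewed in the component $R[G/L]^L$ of $F(R[G/L])$.

**Lemma.** *The functor $F$ is fully faithful, and $\lambda\mapsto\lambda v_L$ is an isomorphism of $\Lambda$-modules $\Lambda e_L\to F(R[G/L])$.*

*Proof.* A $\Lambda$-homomorphism $f:F(V)\to F(W)$ has components $f_L:V^L\to W^L$. Since $f$ commutes with the $\gamma_{g,1}$, the map $f_1:V\to W$ is $RG$-linear. Since $f$ commutes with $r^L_1$, each $f_L$ is the restriction of $f_1$. So $f\mapsto f_1$ is inverse to $F$ on morphisms.

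Now fix $L$, and consider the words $t^M_J\,r^{{}^gL}_J\,\gamma_g$ with $J\le M\cap{}^gL$. Their $R$-span contains $e_L$, and by relations 1–3 it is stable under left multiplication by the generators. It therefore equals $\Lambda e_L$.

Fix $M$ as well. For $g\in G$ put $I=M\cap{}^gL$ and $w_g=t^M_I\,r^{{}^gL}_I\,\gamma_g$. By relations 2 and 4,
$$t^M_J\,r^{{}^gL}_J\,\gamma_g=t^M_I\,(t^I_Jr^I_J)\,r^{{}^gL}_I\,\gamma_g=|I:J|\,w_g .$$
By relations 1 and 2, $w_{xgy}=\gamma_xw_g\gamma_y=w_g$ for $x\in M$ and $y\in L$. Hence the $w_g$ with $g\in[M\backslash G/L]$ span $e_M\Lambda e_L$. Their images
$$w_gv_L=\sum_{x\in[M/I]}xgL$$
are the sums over the distinct $M$-orbits on $G/L$, and so form a basis of $R[G/L]^M$. A linear map that sends a spanning family to a basis is bijective. ∎

Summing over $L$ gives $\Lambda\cong F(\Omega)$. Full faithfulness then gives
$$\Lambda=\operatorname{End}_\Lambda(\Lambda)^{\mathrm{op}}\cong\operatorname{End}_{RG}(\Omega)^{\mathrm{op}},$$
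where $\lambda\in e_M\Lambda e_L$ corresponds to the map $R[G/M]\to R[G/L]$ with $v_M\mapsto\lambda v_L$. This is Yoshida's isomorphism. On the generators it agrees with the one used to define $\iota$ in [Ro, §§2–3].

**Proposition.** *The functor $F$ restricts to an equivalence $\mathcal P_b\to\operatorname{Proj}\Lambda_b$.*

*Proof.* By the definition of $\iota(b)$, right multiplication by $\iota(b)$ on $\Lambda\cong F(\Omega)$ is $F$ applied to multiplication by $b$. Taking images of these idempotents gives $\Lambda_b\cong F(b\Omega)$. So $F$ takes the direct sums of copies of $b\Omega$ to the free $\Lambda_b$-modules. Being fully faithful, it matches their idempotent endomorphisms, and hence their direct summands. ∎

## 3. Proof of the Theorem

Write $D^-(\Lambda_b)$ for $D^-(\Lambda_b\text{-Mod})$. As usual, we regard $D^b$ as the full subcategory of $D^-$ formed by the complexes with bounded cohomology.

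**Step 1: the equivalence.** By hypothesis there are homotopy equivalences
$$Y\otimes_BX\otimes_AU\simeq U,\qquad X\otimes_AY\otimes_BV\simeq V,$$
natural in the complexes $U$ and $V$. So $X\otimes_A-$ and $Y\otimes_B-$ are mutually inverse triangle equivalences between $K^-(A\text{-Mod})$ and $K^-(B\text{-Mod})$.

Each functor $X^i\otimes_A-$ sends $b\Omega$ into $\mathcal P_c$, by permeability. It preserves direct sums and summands, so it sends all of $\mathcal P_b$ into $\mathcal P_c$. Likewise each $Y^i\otimes_B-$ sends $\mathcal P_c$ into $\mathcal P_b$. The two equivalences therefore restrict to $K^-(\mathcal P_b)\simeq K^-(\mathcal P_c)$.

By the Proposition and projective resolutions, $F$ induces $K^-(\mathcal P_b)\simeq D^-(\Lambda_b)$, and similarly for $c$. We obtain a triangle equivalence
$$\Phi:D^-(\Lambda_b)\longrightarrow D^-(\Lambda_c),\qquad \Phi(F(U))\cong F(X\otimes_AU)\quad\text{for }U\in K^-(\mathcal P_b).$$

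**Step 2: boundedness.** Choose a bounded above complex $P$ of projective $\Lambda_b$-modules with $\Phi(P)\cong\Lambda_c$. For a bounded complex $C$ of $\Lambda_b$-modules,
$$H^n(\Phi C)\cong\operatorname{Hom}_{D^-(\Lambda_c)}(\Lambda_c,\Phi C[n])\cong\operatorname{Hom}_{D^-(\Lambda_b)}(P,C[n]).$$
Suppose that $P$ vanishes in degrees greater than $m$ and $C$ in degrees less than $a$. If $n<a-m$, there is no degree in which both $P$ and $C[n]$ are nonzero. Every chain map $P\to C[n]$ is then zero, and so $H^n(\Phi C)=0$. As $\Phi C$ is bounded above, it lies in $D^b(\Lambda_c)$.

The same argument applies to a quasi-inverse of $\Phi$. Hence $\Phi$ restricts to a triangle equivalence $D^b(\Lambda_b)\simeq D^b(\Lambda_c)$.

**Finitely generated modules.** By the Lemma, $\Lambda_b$ and $\Lambda_c$ are finitely generated $R$-modules. If $R$ is noetherian, their finitely generated modules therefore form abelian categories with enough projectives. The proofs of the Proposition and of Steps 1 and 2 then apply word for word, with finite direct sums and finitely generated modules throughout. ∎
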